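\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{Curvature terms of Bochner-Weitzenb\"ock formulas and the highest root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defini}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cB}{\mathcal{B}}
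\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}
\maketitle

\begin{abstract}
For every Riemannian holonomy group and every pair of irreducible bundles, we determine the Bochner-Weitzenb\"ock formulas in which the Weyl part of the curvature cancels. The answer is governed by the value of the highest weight on the coroot of the highest root. For $SO(n)$ we also find all formulas whose curvature term has a sign under positive sectional curvature. Finally, we determine which gradients commute with the standard Laplacian on Einstein manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}
The formulas of Lichnerowicz for spinors and of Bochner for $1$-forms are useful because their curvature terms are simple: the scalar curvature and the Ricci tensor. Both belong to a large family. Let $\bS_\rho$ be the bundle with highest weight $\rho$ on an $n$-dimensional oriented Riemannian or spin manifold. The covariant derivative on $\bS_\rho$ has $N$ irreducible components $D_\lambda$, known as \textit{gradients}. A \textit{Bochner-Weitzenb\"ock formula} is an identity
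\begin{equation}\label{eqn:1-1}
-\sum_\lambda b_\lambda D_\lambda^*D_\lambda=\text{curvature endomorphism}.
\end{equation}
T.~Branson \cite{Br1} proved that the vectors $(b_\lambda)$ form a space of dimension $[N/2]$. The main theorem of Y.~Homma \cite[Theorem 7.1]{Ho1} constructs all of them and expresses the right-hand sides through the enveloping algebra. Homma also treated K\"ahler and quaternionic K\"ahler manifolds \cite{Ho2}, \cite{Ho3}. U.~Semmelmann and G.~Weingart \cite{SW1} gave a unified construction that includes $G_2$ and $Spin(7)$. Thus the left-hand sides are well understood.

It is the right-hand side that decides whether a formula can be used, and here less is known. In general it contains an action of the Weyl tensor, and one wants the linear combinations in which these actions cancel. Such combinations are known on the Rarita-Schwinger bundle \cite{BH2} and on some bundles over quaternionic K\"ahler manifolds \cite{Ho3}; see \cite{HS} for a recent application. C.~Bennett and T.~Branson \cite{BB} counted the abstract actions of Weyl tensors on each $\bS_\rho$. Such a count can force a cancellation, but it cannot exclude one.

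In this paper we sharpen Homma's theorem by finding all linear relations among its right-hand sides, on each individual manifold. For the Weyl part we do this for every holonomy group, and also for formulas between two different bundles. The answer depends on the \textit{level} $\ell(\rho)$, the value of $\rho$ on the coroot of the highest root. The Weyl parts of the formulas on $\bS_\rho$ vanish at level at most one, span a line at level two, and satisfy no non-trivial relation at any higher level. For $SO(n)$ with $n\ge5$, it follows that the $[N/2]$ curvature endomorphisms have linearly independent Weyl parts wherever the Weyl tensor is non-zero, except on four kinds of bundles. The four exceptional formulas were known. What is new, as far as we know, is that there are no others. We then prove that under positive sectional curvature only two families of curvature terms have a sign, namely the classical ones on spinors and on trace-free symmetric tensors.

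Sections \ref{sec:2} and \ref{sec:3} contain the representation theory and the geometric setting. In Section \ref{sec:4}, we prove the main result on Weyl parts (Theorem \ref{thm:weyl}). In Section \ref{sec:5}, we specialize to $SO(n)$ and obtain the refinement of Homma's theorem (Theorem \ref{thm:so}). In Section \ref{sec:6}, we classify the curvature terms that are non-negative under positive sectional, Ricci or scalar curvature (Theorem \ref{thm:sign}). In Section \ref{sec:7}, we turn to third order. Semmelmann and Weingart \cite{SW2} found many gradients that commute with the standard Laplacian, and we give a necessary and sufficient condition on Einstein manifolds (Theorem \ref{thm:comm}). Section \ref{sec:8} gives examples with special holonomy. In Section \ref{sec:9}, we solve the sign problem for non-negative curvature operator in dimension four. We have not solved that problem for $n\ge5$.

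\section{Representations and levels}\label{sec:2}
Let $\{e_i\}$ be the standard basis of $\mathbb{R}^n$ and put $T=\mathbb{C}^n$. We identify $\Lambda^2(\mathbb{R}^n)$ with $\so(n)$ by letting $e_{ij}=e_i\wedge e_j$ act as $u\mapsto\la e_i,u\ra e_j-\la e_j,u\ra e_i$, and we take $\{e_{ij}\}_{i<j}$ to be orthonormal. Let $G$ be a compact connected group acting orthogonally on $\mathbb{R}^n$ with finite kernel. Its Lie algebra is $\g_0\subset\so(n)$, with complexification $\g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$. We write $(\pi_\rho,V_\rho)$ for the irreducible unitary representation with highest weight $\rho$, and $v_\rho$ for a unit highest weight vector.

The two lemmas of this section are standard; compare \cite{PRV}.
\begin{lem}\label{lem:test}
Let $U$ be a finite dimensional $G$-module and let $\Phi:U\to\Hom(V_\rho,V_\sigma)$ be equivariant.
\begin{enumerate}
\item If $U$ is irreducible with lowest weight vector $u_-$, then $\Phi=0$ if and only if $\Phi(u_-)v_\rho=0$.
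\item If $\sigma=\rho$, then $\Phi=0$ if and only if $\la\Phi(u)v_\rho,v_\rho\ra=0$ for all $u$ of weight zero.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\Phi(u_-)$ commutes with $\mathfrak n^-$, and $v_\rho$ generates $V_\rho$ under $\mathfrak n^-$. This proves the first claim. For the second, note that $\la\Phi(u)v_\rho,v_\rho\ra=0$ automatically if $u$ has non-zero weight. So the submodule of $V_\rho\otimes V_\rho^*$ annihilated by $\Phi(U)$ contains the tensor product of a highest and a lowest weight vector. That vector generates $V_\rho\otimes V_\rho^*$.
\end{proof}

We set
\[
\cF(\rho,\sigma):=\Hom_G(\g,\Hom(V_\rho,V_\sigma)).
\]
For $F\in\cF(\rho,\rho)$, the \textit{leading weight} $h_F\in\mathfrak h^*$ is defined by $F(X)v_\rho=h_F(X)v_\rho$ for $X\in\mathfrak h$. For example, $\pi_\rho$ has leading weight $\rho$. Suppose that a fundamental weight $\omega$ occurs in $\rho$, that is, $\rho-\omega$ is dominant. Then $V_\rho$ is the top summand of the $\g$-module $V_\omega\otimes V_{\rho-\omega}$. With $\Pi$ the orthogonal projection onto it, we put
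\[
F_\omega(X):=\Pi\circ(\pi_\omega(X)\otimes1)|_{V_\rho}.
\]
This element of $\cF(\rho,\rho)$ has leading weight $\omega$.

\begin{lem}\label{lem:lead}
The map $F\mapsto h_F$ is injective, and $h_F(\alpha^\vee)=0$ for every root $\alpha$ with $\rho(\alpha^\vee)=0$. The space $\cF(\rho,\rho)$ is spanned by the $F_\omega$ and the maps $X\mapsto\chi(X)\id$, where $\chi$ is a character of $\g$.
\end{lem}
\begin{proof}
Injectivity is Lemma \ref{lem:test} (2). If $\rho(\alpha^\vee)=0$, both root vectors $X_{\pm\alpha}$ kill $v_\rho$. Hence
\[
h_F([X_\alpha,X_{-\alpha}])=\la[\pi_\rho(X_\alpha),F(X_{-\alpha})]v_\rho,v_\rho\ra=0 .
\]
So $h_F$ is a combination of characters and of fundamental weights occurring in $\rho$.
\end{proof}

\begin{defini}
Let $\s$ be a simple ideal of $\g$ with highest root $\theta$. Choose root vectors $X_\pm$ for $\pm\theta$ such that $H=[X_+,X_-]$ is the coroot $\theta^\vee$. The \textit{level} of $\rho$ with respect to $\s$ is $\ell(\rho):=\rho(H)$.
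\end{defini}
We use three elementary facts. The second and third come from the representation theory of $\mathfrak{sl}(2)$ and hold in every finite dimensional module.
\begin{itemize}
\item[(L1)] The eigenvalues of $H$ on $V_\rho$ are integers in $[-\ell(\rho),\ell(\rho)]$.
\item[(L2)] $X_-^j$ is injective on every eigenspace of $H$ with eigenvalue at least $j$.
\item[(L3)] If $Hu=0$, then $X_-u=0$ if and only if $X_+u=0$.
\end{itemize}

\begin{ex}\label{ex:level}
For $\so(n)$, put $m=[n/2]$ and write $\rho=\sum\rho^i\mu_i$, where $\mu_i(-\sqrt{-1}e_{2j-1,2j})=\delta_{ij}$. As in \cite{Ho1}, $k_j$ stands for $j$ entries equal to $k$, and terminal zeros are omitted. If $n\ge5$, then $\ell(\rho)=\rho^1+\rho^2$. The weights of level one are $\mu_1$ and the spinor weights $\Sigma=((1/2)_m)$ for odd $n$, or $\Sigma^\pm=((1/2)_{m-1},\pm1/2)$ for even $n$.

For $\mathfrak{su}(m)$ and $\mathfrak{sp}(m)$, all fundamental weights have level one. For $\g_2$, the fundamental representations of dimensions $7,14$ have levels $1,2$. For $\mathfrak{spin}(7)$, those of dimensions $7,8,21$ have levels $1,1,2$.
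\end{ex}

\section{Gradients and curvature endomorphisms}\label{sec:3}
Let $M$ be a connected Riemannian manifold with a $G$-structure preserved by the Levi-Civita connection, and let $\bS_\rho$ be the bundle associated to $V_\rho$. A \textit{gradient} from $\bS_\rho$ to $\bS_\lambda$ is an operator $D=\sum_ip(e_i)\nabla_{e_i}$, where $p:T\to\Hom(V_\rho,V_\lambda)$ is equivariant and non-zero. Its formal adjoint is again a gradient.

The linear combinations of products of two gradients, leading from $\bS_\rho$ to $\bS_\sigma$, are the operators $\sum F_{ij}\nabla^2_{e_i,e_j}$ with $e_i\otimes e_j\mapsto F_{ij}$ equivariant. The principal symbol vanishes exactly when $F_{ij}=-F_{ji}$, and we then write $F(e_{ij})=F_{ij}$. We define the curvature operator by $R(e_i,e_j)=-\cR(e_{ij})$, so that $\cR=\id$ on the unit sphere. Then all Bochner-Weitzenb\"ock formulas from $\bS_\rho$ to $\bS_\sigma$ have the form
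\begin{equation}\label{eqn:BW}
\sum_{i,j}F(e_{ij})\nabla^2_{e_i,e_j}=F[\cR],\qquad F[\cR]:=-\sum_{i<j}F(e_{ij})\pi_\rho(\cR e_{ij}).
\end{equation}
This description is the one used in \cite{SW1}. Since $\cR$ lies in $\Sym^2\g_0$, the right-hand side depends only on $F|_\g\in\cF(\rho,\sigma)$. For any symmetric tensor $\cR=\sum Y_a\otimes Z_a$ in $\Sym^2\g$ we have $\sum[Y_a,Z_a]=0$, and so
\begin{equation}\label{eqn:action}
F[\cR]=-\sum F(Y_a)\pi_\rho(Z_a)=-\sum\pi_\sigma(Z_a)F(Y_a).
\end{equation}
The map $\cR\mapsto F[\cR]$ is equivariant. Define $F^\dagger\in\cF(\sigma,\rho)$ by $F^\dagger(X)=-F(X)^*$ for $X\in\g_0$. Then \eqref{eqn:action} gives
\begin{equation}\label{eqn:adj}
F[\cR]^*=F^\dagger[\cR]\quad\text{for real }\cR.
\end{equation}

\begin{ex}
The choice $F=\pi_\rho$ gives the standard curvature endomorphism $q(\cR):=\pi_\rho[\cR]$. It is $\Ric$ on $T$, and $\kappa/8$ on spinors, where $\kappa$ is the scalar curvature.
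\end{ex}
\begin{ex}
Let $\rho=\omega+\omega'$ be a sum of two distinct fundamental weights. On $V_\rho\subset V_\omega\otimes V_{\omega'}$ we have
\begin{equation}\label{eqn:diff}
(F_\omega-F_{\omega'})[\cR]=\Pi\circ\bigl(q(\cR)\otimes1-1\otimes q(\cR)\bigr).
\end{equation}
Indeed, in $\sum(Y_a\otimes1-1\otimes Y_a)(Z_a\otimes1+1\otimes Z_a)$ the mixed terms cancel because $\cR$ is symmetric.
\end{ex}

For a simple ideal $\s$, let $\cW(\s)\subset\Sym^2\s$ be the irreducible submodule with highest weight $2\theta$. Its lowest weight vector is $X_-\otimes X_-$, and it is stable under complex conjugation. By a \textit{Berger group} we mean one of
\[
SO(n)\ (n\ge5),\qquad U(m),\ SU(m),\ Sp(m)Sp(1),\ Sp(m)\ (m\ge2),\qquad G_2,\ Spin(7),
\]
or a finite cover. For these groups $\s$ denotes $\so(n)$, $\mathfrak{su}(m)$, $\mathfrak{sp}(m)$, $\g_2$ or $\mathfrak{spin}(7)$, as appropriate.

We use the following classical result \cite{Al}, \cite{Sa}. \textit{For a Berger group, the complexified space of Ricci-flat algebraic curvature tensors in $\Sym^2\g$ is $\cW(\s)$. For $SO(4)$ it is the sum of the modules $\cW(\s)$ of the two simple ideals.}

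We call the component $W$ of $\cR$ in this space its \textit{Weyl part}. The complement $\cR-W$ is determined by the Ricci tensor. Thus $W$ is the conformal Weyl tensor for $SO(n)$, the Bochner tensor for $U(m)$, and the hyperk\"ahler part for $Sp(m)Sp(1)$. For the other groups $W=\cR$.

\section{The Weyl part of curvature endomorphisms}\label{sec:4}
We now decide when $F[W]$ vanishes. The group $G$ is arbitrary.

\begin{thm}\label{thm:weyl}
Let $\s$ be a simple ideal of $\g$. Suppose that $F\in\cF(\rho,\sigma)$ does not vanish on $\s$, and let $W$ be any non-zero element of $\cW(\s)$. Then $F[W]=0$ if and only if one of the following holds.
\begin{enumerate}
\item $\sigma\ne\rho$, $\ell(\rho)\le2$ and $\ell(\sigma)\le2$.
\item $\sigma=\rho$ and $\ell(\rho)=1$.
\item $\sigma=\rho$, the restriction of $\rho$ to $\s$ is a sum $\omega+\omega'$ of two distinct fundamental weights of level one, and $F|_\s$ is a multiple of $F_\omega-F_{\omega'}$.
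\end{enumerate}
\end{thm}
\begin{proof}
The module $\cW=\cW(\s)$ is irreducible, so $F[W]=0$ if and only if $F[\cW]=0$. By \eqref{eqn:adj}, this condition is unchanged when we replace $F$ by $F^\dagger$, which exchanges $\rho$ and $\sigma$.

Put $u:=F(X_-)v_\rho\in V_\sigma$. Lemma \ref{lem:test} (1), applied to $U=\s$, shows that $u\neq0$. By \eqref{eqn:action} we have $F[X_-\otimes X_-]v_\rho=-X_-u$. So the same lemma, applied to $U=\cW$, gives
\[
F[\cW]=0\iff X_-u=0 .
\]
Moreover $Hu=(\ell(\rho)-2)u$.

If $\ell(\rho)\ge3$, then $X_-u\ne0$ by (L2), and $F[\cW]\ne0$. Passing to $F^\dagger$, we reach the same conclusion if $\ell(\sigma)\ge3$. From now on both levels are at most two.

If $\ell(\rho)+\ell(\sigma)\le3$, then $X_-u$ lies in the eigenspace of $H$ for the eigenvalue $\ell(\rho)-4<-\ell(\sigma)$. Hence $X_-u=0$ by (L1). Note that $\sigma=\rho$ with $\ell(\rho)=0$ cannot occur, because $F$ would vanish on $\s$.

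It remains to treat $\ell(\rho)=\ell(\sigma)=2$. Here $Hu=0$. By (L3), $X_-u$ vanishes if and only if
\[
X_+u=F([X_+,X_-])v_\rho=F(H)v_\rho
\]
vanishes. This is a vector of weight $\rho$ in $V_\sigma$.

Suppose that $\sigma\neq\rho$. Then we cannot have both $\rho$ a weight of $V_\sigma$ and $\sigma$ a weight of $V_\rho$. After passing to $F^\dagger$ if necessary, $\rho$ is not a weight of $V_\sigma$. Hence $F[\cW]=0$.

Suppose that $\sigma=\rho$. The condition is then $h_F(H)=0$. By Lemma \ref{lem:lead}, $F|_\s$ is a non-zero combination of the $F_\omega$, where $\omega$ runs over the fundamental weights of $\s$ that occur in $\rho$. Each such $\omega$ has positive level. If there is only one, then $h_F(H)\ne0$. Otherwise there are two, both of level one, and $\rho$ restricts to their sum. In that case $h_F(H)=0$ says that the two coefficients are opposite.
\end{proof}

\begin{cor}\label{cor:rank}
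Let $G$ be a Berger group, and let $r(\rho)$ be the number of distinct fundamental weights of $\s$ that occur in $\rho$. At any point of $M$ where $W\neq0$, the Weyl parts $F[W]$ of all Bochner-Weitzenb\"ock formulas on $\bS_\rho$ span a space of dimension
\[
0\ \text{ if }\ell(\rho)\le1,\qquad 1\ \text{ if }\ell(\rho)=2,\qquad r(\rho)\ \text{ if }\ell(\rho)\ge3.
\]
Every non-zero self-adjoint $F[W]$ has eigenvalues of both signs.
\end{cor}
\begin{proof}
The restrictions $F|_\s$ form a space of dimension $r(\rho)$ by Lemma \ref{lem:lead}, and Theorem \ref{thm:weyl} gives the kernel of $F|_\s\mapsto F[W]$. The trace of $F[W]$ is an invariant linear function of $W\in\cW(\s)$, so it is zero.
\end{proof}

\begin{rem}
Theorem \ref{thm:weyl} covers the restricted holonomy group of an arbitrary Riemannian manifold. Indeed, $\cR$ is a sum over the local de Rham factors. For a symmetric factor, or a factor of dimension at most three, the summand is determined by the Ricci tensor. Each other factor contributes modules $\cW(\s)$. These are pairwise inequivalent, so the theorem applies to them one at a time.
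\end{rem}

\section{Bochner-Weitzenb\"ock formulas on Riemannian manifolds}\label{sec:5}
Let $G$ be $SO(n)$ or $Spin(n)$ with $n\ge4$. We first recall what we need from \cite[Sections 4 and 7]{Ho1}. The decomposition $V_\rho\otimes T=\bigoplus_\lambda V_\lambda$ is multiplicity free, with $N$ summands. Let $p_\lambda(\xi)v$ be the $V_\lambda$-component of $v\otimes\xi$, and let $D_\lambda$ be the corresponding gradient. With $d(\rho)=\dim V_\rho$,
\begin{equation}\label{eqn:cliff}
\sum_jp_\lambda(e_j)\pi_\rho(e_{jk})=w_\lambda p_\lambda(e_k),\qquad\sum_ip_\lambda(e_i)^*p_\lambda(e_i)=\frac{d(\lambda)}{d(\rho)}.
\end{equation}
Here $w_\lambda$ is the conformal weight. The shifted weight $s_\lambda:=w_\lambda+(n-2)/2$ takes the values
\[
s_{\rho\pm\mu_i}=\pm(\rho^i+n/2-i),\qquad s_\rho=-1/2 .
\]
For $b=(b_\lambda)\in\mathbb{C}^N$, put $b_{ij}:=\sum_\lambda b_\lambda p_\lambda(e_i)^*p_\lambda(e_j)$. This is the matrix of the endomorphism of $V_\rho\otimes T$ which equals $b_\lambda$ on $V_\lambda$. Products of such vectors are taken componentwise. Let $\cB$ be the space of $b$ with $b_{ij}=-b_{ji}$, and put $F_b(e_{ij})=b_{ij}$. Then $b\mapsto F_b$ identifies $\cB$ with $\cF(\rho,\rho)$, and \eqref{eqn:BW} becomes
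\[
-\sum_\lambda b_\lambda D_\lambda^*D_\lambda=F_b[\cR].
\]
For $b=w$ we have $F_w=\pi_\rho$, and this is Gauduchon's formula \cite{Ga}.

Homma's theorem gives the following. The dimension of $\cB$ is $[N/2]$. The \textit{exceptional case} is $n=2m$ with $\rho^{m-1}>0=\rho^m$. In that case $\cB$ contains the vector $\epsilon$ which is $\pm1$ at $\lambda=\rho\pm\mu_m$ and zero elsewhere. In all other cases the $w_\lambda$ are distinct, and $\cB$ has a basis $(f_j(w_\lambda))_\lambda$, $1\le j\le[N/2]$, with $f_j$ a polynomial of degree exactly $2j-1$.

Write $\cR=W+\cR_A$, where $\cR_A(x\wedge y)=Ax\wedge y+x\wedge Ay$ and $A$ is the Schouten tensor. Its trace is $\kappa/(2n-2)$, and its trace-free part $A^0$ is a non-zero multiple of the trace-free Ricci tensor.

\begin{lem}\label{lem:ricci}
For $b\in\cB$, the matrix $(sb)_{ik}$ is symmetric in $i,k$, and $F_b[\cR_A]=\sum A_{ik}(sb)_{ik}$.
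\end{lem}
\begin{proof}
The first equation of \eqref{eqn:cliff} and its adjoint give
\[
(wb)_{ik}=\sum_jb_{ij}\pi_\rho(e_{jk}),\qquad(wb)_{ki}=\sum_j\pi_\rho(e_{jk})b_{ij}.
\]
By equivariance, $(wb)_{ik}-(wb)_{ki}=-\sum_jF_b([e_{jk},e_{ij}])=-(n-2)b_{ik}$. So $(sb)_{ik}$ is symmetric. From \eqref{eqn:BW},
\[
F_b[\cR_A]=\sum A_{ik}b_{ij}\pi_\rho(e_{jk})=\sum A_{ik}(wb)_{ik}.
\]
We may replace $w$ by $s$ here, since $b_{ik}$ is skew.
\end{proof}

\begin{thm}\label{thm:so}
For every non-zero $b\in\cB$,
\begin{equation}\label{eqn:main}
-\sum_\lambda b_\lambda D_\lambda^*D_\lambda=F_b[W]+\sum_{i,k}A^0_{ik}(sb)_{ik}+\frac{\kappa}{2n(n-1)}\sum_\lambda b_\lambda w_\lambda\frac{d(\lambda)}{d(\rho)} .
\end{equation}
\begin{enumerate}
\item Let $n\ge5$. At a point where $W\ne0$, the first term on the right vanishes if and only if $b$ is a multiple of one of the following vectors.
\[
\begin{array}{l|l|l}
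\rho&b&F_b[\cR]\\ \hline
\mu_1&w&\Ric\\[2pt]
\Sigma\ \text{or}\ \Sigma^\pm&w&\kappa/8\\[2pt]
\mu_1+\Sigma\ \text{or}\ \mu_1+\Sigma^\pm&\frac{n-2}{n}\,w-\frac{(n-3)(n+1)}{2n}\,s^{-1}&\Pi\circ(\Ric\otimes1)-\kappa/8\\[2pt]
(1_{m-1}),\ n=2m&\epsilon&0
\end{array}
\]
\item At a point where $A^0\ne0$, the second term vanishes if and only if $s_\lambda b_\lambda$ is independent of $\lambda$. Up to a factor, the solutions in $\cB$ are as follows. In the exceptional case, $b=\epsilon$. Otherwise $b=s^{-1}$ if $N$ is even, and there is no solution if $N$ is odd.
\end{enumerate}
\end{thm}
\begin{proof}
Equation \eqref{eqn:main} follows from Lemma \ref{lem:ricci} and \eqref{eqn:cliff}. We prove (2) first. The trace-free symmetric tensors form an irreducible module. So the second term vanishes for one $A^0\ne0$ if and only if it vanishes for all. By Schur's lemma this means $(sb)_{ik}=c\,\delta_{ik}\id$ for a constant $c$, that is, $s_\lambda b_\lambda=c$ for all $\lambda$.

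In the exceptional case, $s_\lambda=0$ exactly for $\lambda=\rho\pm\mu_m$. So $c=0$, and $b$ is supported on these two weights. A skew matrix has trace zero, so $\sum b_\lambda d(\lambda)=0$. The only solutions are therefore the multiples of $\epsilon$.

In the other cases no $s_\lambda$ is zero. If $N$ is odd, then $s_\lambda b_\lambda$ is a polynomial in $w_\lambda$ of degree between $2$ and $N-1$. It cannot be constant at $N$ distinct points. If $N$ is even, $b\mapsto sb$ maps $\cB$ injectively into the space of vectors with symmetric matrix, by Lemma \ref{lem:ricci}. Both spaces have dimension $N/2$. So $(1,\dots,1)$ lies in the image, and $s^{-1}\in\cB$.

For (1), Theorem \ref{thm:weyl} and Example \ref{ex:level} leave the four listed kinds of $\rho$, with one formula on each. Note that $(1_{m-1})=\Sigma^++\Sigma^-$. The last two curvature terms come from \eqref{eqn:diff}. In the fourth row the curvature term is zero, so $b$ is a multiple of $\epsilon$ by (2).

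In the third row $N=4$, and $\cB$ is spanned by $w$ and $s^{-1}$. Let $\omega$ be the spinor weight in $\rho$. The formula is $F_{\mu_1}-F_\omega=2F_{\mu_1}-\pi_\rho$. The endomorphism of $T\otimes T$ with matrix $\pi_{\mu_1}(e_{ij})$ is $1$ on $\Sym^2_0T$ and $-1$ on $\Lambda^2T$. Inside $T\otimes T\otimes V_\omega$, the summands $V_{\rho+\mu_1}$ and $V_{\rho+\mu_2}$ lie in $\Sym_0^2T\otimes V_\omega$ and $\Lambda^2T\otimes V_\omega$, respectively. Hence
\[
b_{\rho+\mu_1}=2-\tfrac32=\tfrac12,\qquad b_{\rho+\mu_2}=-2+\tfrac12=-\tfrac32 .
\]
These two values determine the coefficients in the table.
\end{proof}

\begin{rem}
The formula with $b=s^{-1}$ goes back to Branson's work on conformally covariant operators \cite{Br2}; see also \cite{BH1}. Homma's Pfaffian formula is a case of it when $\rho^m\ne0$. We have included (2) in order to have the complete picture. The third row of the table is $\frac12(Z_2-3Z_1)$ in the notation of \cite{BH2}.
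\end{rem}

\begin{cor}
Let $n\ge5$. On a given manifold $M$, the operator $\sum b_\lambda D_\lambda^*D_\lambda$ with $b\ne0$ is multiplication by a function exactly in the following cases.
\begin{enumerate}
\item $M$ has constant curvature, and $b\in\cB$.
\item $M$ is conformally flat, and $b$ is as in Theorem \ref{thm:so} (2).
\item $M$ is Einstein, and $b$ is a multiple of a vector in the table.
\item $M$ is arbitrary, and $b$ is a multiple of a vector in the second or fourth row.
\end{enumerate}
\end{cor}
\begin{proof}
The principal symbol must vanish, so $b\in\cB$. The three terms in \eqref{eqn:main} lie in different isotypic components of $\End V_\rho$. So the first two must vanish separately, and Theorem \ref{thm:so} applies. In the first and third rows of the table, $sb$ is not constant.
\end{proof}

\section{Positivity of curvature endomorphisms}\label{sec:6}
We keep the setting of Section \ref{sec:5} and take $b$ real. Then $F=F_b$ satisfies $F^\dagger=F$. So $F[\cR]$ is self-adjoint, and $h_F=\sum h^i\mu_i$ has real coordinates. We ask when $F[\cR]\ge0$ follows from positive sectional curvature. The leading weight will reduce this question to dimension four, where we start.

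Let $n=4$ and $\rho=(\frac{k+l}2,\frac{k-l}2)$. By Lemma \ref{lem:lead}, there are real numbers $\alpha,\beta$ with
\[
F=\alpha\pi_\rho\ \text{ on }\Lambda^2_+,\qquad F=\beta\pi_\rho\ \text{ on }\Lambda^2_- .
\]
We put $\alpha=0$ if $k=0$, and $\beta=0$ if $l=0$. Then $h^1+h^2=\alpha k$ and $h^1-h^2=\beta l$. The joint eigenvalues of $\eta_\pm:=e_{12}\pm e_{34}$ on $V_\rho$ are $(\sqrt{-1}x,\sqrt{-1}y)$ with
\begin{equation}\label{eqn:xy}
x\in\{k,k-2,\dots,-k\},\qquad y\in\{l,l-2,\dots,-l\}.
\end{equation}

\begin{lem}\label{lem:four}
Let $n=4$. Suppose that $F\neq0$, and that $F[\cR]\ge0$ for every algebraic curvature tensor with non-negative sectional curvature. Then $\rho=(1/2,\pm1/2)$, or $\rho=(1,0)$, or $\rho^2=h^2=0$.
\end{lem}
\begin{proof}
Following Thorpe's idea \cite{Th}, we correct a square by a multiple of the Hodge operator $*$. For $\eta=t_+\eta_++t_-\eta_-$, put
\[
\cR_\eta:=\eta\otimes\eta-\tfrac16\la\eta,*\eta\ra\,* .
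\]
Then $\mathrm{tr}(\cR_\eta*)=0$, which is the Bianchi identity. The sectional curvature of a unit decomposable $2$-vector $\zeta$ is $\la\eta,\zeta\ra^2\ge0$. We have $\la\eta,*\eta\ra=2(t_+^2-t_-^2)$. The Casimir operators of $\Lambda^2_\pm$ give $F[*]=3\gamma\,\id$, where
\[
\gamma:=\tfrac16\bigl(\alpha k(k+2)-\beta l(l+2)\bigr).
\]
So the eigenvalues of $F[\cR_\eta]$ are
\[
Q=(\alpha xt_++\beta yt_-)(xt_++yt_-)-\gamma(t_+^2-t_-^2),
\]
and $Q\ge0$ for all real $t_\pm$ and all $x,y$ in \eqref{eqn:xy}. Reversing the orientation if necessary, we may assume $\gamma\ge0$.

Suppose that $\gamma=0$. Since $F\neq0$, both $k$ and $l$ are positive. Taking $(x,y)=(k,l)$, we see that $Q\geq 0$ forces $\alpha=\beta$. Then $\gamma=0$ gives $k=l$, and so $\rho^2=h^2=0$.

Suppose that $\gamma>0$. For $(t_+,t_-)=(y,-x)$ we get $Q=\gamma(x^2-y^2)$. Take $y=l$, and take $x\in\{0,1\}$ with the parity of $k$. It follows that either $l=0$, or $l=1$ and $k$ is odd.

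If $l=0$, then $\alpha>0$ and $k\ge1$. Putting $t_-=0$ gives $k(k+2)\le6x^2\le6$, so $k=1$.

If $l=1$ and $k$ is odd, take $x=y=1$. Then
\[
Q=(t_++t_-)\bigl((\alpha-\gamma)t_++(\beta+\gamma)t_-\bigr),
\]
so $\alpha-\gamma=\beta+\gamma\ge0$. In particular $\alpha>0$. The equation $\alpha-\beta=2\gamma$ reads $3\alpha=\alpha k(k+2)$. Hence $k=1$ and $\rho=(1,0)$.
\end{proof}

\begin{thm}\label{thm:sign}
Let $n\ge4$, and let $b\in\cB$ be real with $F_b[\,\cdot\,]$ not identically zero on algebraic curvature tensors.
\begin{enumerate}
\item $F_b[\cR]\ge0$ for all $\cR$ with positive sectional curvature if and only if $F_b[\,\cdot\,]$ is a positive multiple of $q$, and $\rho$ is a spinor weight or $\rho=(p)$ with $p\ge1$.
\item The same holds for positive Ricci curvature, with $\rho$ a spinor weight or $\rho=(1)$.
\item The same holds for positive scalar curvature, with $\rho$ a spinor weight.
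\end{enumerate}
\end{thm}
\begin{proof}
The conditions are sufficient. We have $q=\kappa/8$ on spinors and $q=\Ric$ on $T$. On $V_{(p)}=\Sym^p_0T$ with $p\ge2$, it is known that $q(\cR)\ge0$ whenever the sectional curvature is non-negative \cite{HMS}, \cite[Theorem A]{BM}.

We prove necessity in (1). By continuity, $F=F_b$ satisfies $F[\cR]\ge0$ for all $\cR$ with non-negative sectional curvature. If $\rho$ is a spinor weight, then $F$ is a multiple of $\pi_\rho$ by Lemma \ref{lem:lead}. So assume $\rho^1\ge1$. If $n=2m$ and $\rho=(1_{m-1})$, then $F_{\Sigma^+}-F_{\Sigma^-}$ has leading weight $\mu_m$, and its curvature term is zero by \eqref{eqn:diff}. In this case we subtract a multiple of it from $F$ to arrange $h^m=0$.

Fix $j$ with $2\le j\le m$, and consider the subalgebra $\so(4)$ acting on the span of $e_1,e_2,e_{2j-1},e_{2j}$. The vector $v_\rho$ generates an irreducible $\so(4)$-module $U$ with highest weight $(\rho^1,\rho^j)$. Let $F_U(X)$ be the compression of $F(X)$ to $U$, for $X\in\so(4)$. Then $F_U$ is equivariant, with leading weight $(h^1,h^j)$.

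A curvature tensor $\cR$ on this $\mathbb{R}^4$ with non-negative sectional curvature keeps that property when it is extended by zero to $\mathbb{R}^n$. Since $\so(4)$ preserves $U$, the compression of $F[\cR]$ to $U$ is $F_U[\cR]$. So either $F_U=0$, or Lemma \ref{lem:four} applies to $F_U$. We obtain:
\begin{itemize}
\item if $\rho^j\ne0$, then $h^1=h^j=0$;
\item if $\rho^j=0$ and $\rho^1\ge2$, then $h^j=0$.
\end{itemize}
The remaining case is $\rho^j=0$ and $\rho^1=1$. If $n$ is odd, the root $\mu_j$ is orthogonal to $\rho$. If $n$ is even and a second coordinate $\rho^i$ vanishes, the roots $\mu_j\pm\mu_i$ are orthogonal to $\rho$. In both situations $h^j=0$ by Lemma \ref{lem:lead}. Otherwise $n=2m$, $j=m$ and $\rho=(1_{m-1})$, and we have arranged $h^m=0$.

Thus $h_F=h^1\mu_1$, and $h^1\ne0$ because $F\ne0$. The first item now gives $\rho^2=0$. Hence $\rho=(p)$, and $F$ is a multiple of $\pi_\rho$. In all cases the factor is positive, because $q(\id)>0$.

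In (2) and (3), the conclusion of (1) applies. For every Weyl tensor $W$ and every $t>0$, the tensors $\pm W+t\,\id$ have positive Ricci curvature. So $F[W]=0$. The weight $(p)$ has level $p$, so Theorem \ref{thm:weyl} excludes $p\ge2$. Finally, $\kappa>0$ does not imply $\Ric\ge0$.
\end{proof}

\begin{rem}
Every algebraic curvature tensor occurs at a point of a locally defined metric, and strict curvature inequalities persist nearby. So the counterexamples in the proof are realized by metrics. Replacing $\cR$ by $-\cR$ gives the same lists for negative curvature. Even for the single formula $b=w$, part (1) is a converse to the result quoted from \cite{BM}: on no other non-trivial irreducible bundle does the sectional curvature control the sign of $q(\cR)$.
\end{rem}

\section{Commutation with the standard Laplacian}\label{sec:7}
Let $G$ be a Berger group and let $M$ be Einstein. Then $\nabla\cR=\nabla W$ takes values in $T\otimes\cW(\s)$, and the divergence of $\cR$ vanishes. The \textit{standard Laplacian} is $\Delta=\nabla^*\nabla+q(\cR)$. For a gradient $D=\sum p(e_i)\nabla_{e_i}$, the commutator formula \cite[Theorem 3.1]{SW2} reads in this situation
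\begin{equation}\label{eqn:comm}
\Delta D-D\Delta=-\sum_ip(e_i)\,q(\nabla_{e_i}\cR).
\end{equation}
For each Berger group, $H$ acts on $T$ with eigenvalues $1,1,-1,-1,0,\dots,0$. Hence $\la\theta,\theta\ra=2$, and every irreducible summand of $T$ has level one. The next lemma is known for the individual groups, and we give a uniform proof.

\begin{lem}\label{lem:cartan}
Let $T'$ be an irreducible quotient of $T$ with highest weight $\mu$. The image of $\nabla\cR$ in $T'\otimes\cW(\s)$ lies in the summand with highest weight $\mu+2\theta$.
\end{lem}
\begin{proof}
Put $B=-\sum X_a\otimes X_a$ for an orthonormal basis $\{X_a\}$ of $\g_0$. On the summand of $T'\otimes\cW(\s)$ with highest weight $\nu$, it acts by $\frac12(c(\nu)-c(\mu)-c(2\theta))$, where $c$ is the Casimir eigenvalue. This number is $\la\mu,2\theta\ra=2$ for $\nu=\mu+2\theta$, and it is smaller for all other summands. So it suffices to show that $B\nabla\cR=2\nabla\cR$.

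Let $B'$ be the same operator formed with $\so(n)$. On $T\otimes T$ it sends $x\otimes y$ to $y\otimes x-\la x,y\ra\sum e_i\otimes e_i$. Suppose that $\Phi\in T\otimes\Lambda^2T$ is trace-free and has zero cyclic sum. Then
\[
(B'\Phi)_{kij}=\Phi_{ikj}+\Phi_{jik}=\Phi_{kij}.
\]
If moreover $\Phi\in T\otimes\g$, then $B\Phi=\Phi$, because $[\g^\perp,\g]\subset\g^\perp$. By the second Bianchi identity and the vanishing of the divergence, this applies to each of the two factors $\g$ in $\nabla\cR\in T\otimes\g\otimes\g$. Adding the two contributions proves the claim.
\end{proof}

\begin{thm}\label{thm:comm}
Let $G$ be a Berger group, and let $M$ be Einstein and not locally symmetric. A gradient $D$ from $\bS_\rho$ to $\bS_\lambda$ satisfies $\Delta D=D\Delta$ if and only if $\ell(\rho)\le2$ and $\ell(\lambda)\le2$.
\end{thm}
\begin{proof}
We first check that $T':=T/\ker p$ is irreducible. This is clear unless $T=E\oplus E^*$, with $E$ the defining representation of $U(m)$, $SU(m)$ or $Sp(m)$. Each of $E$ and $E^*$ occurs at most once in $\Hom(V_\rho,V_\lambda)$, because its weights have multiplicity one. If they are inequivalent, the center of $G$ acts on them by different characters, so they do not both occur. Thus $T'$ is irreducible in all cases.

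The real module $\mathbb{R}^n$ is irreducible, so $\ker p$ meets its complex conjugate only in zero. Hence the real tensor $\nabla\cR$ has non-zero image in $T'\otimes\cW(\s)$ wherever it is non-zero. By \eqref{eqn:comm} and Lemma \ref{lem:cartan}, $D$ commutes with $\Delta$ if and only if the equivariant map $t\otimes W\mapsto p(t)q(W)$ vanishes on the summand with highest weight $\mu+2\theta$.

Let $t_-$ be a lowest weight vector of $T'$, and put $u=p(t_-)v_\rho$. Then $u\ne0$ by Lemma \ref{lem:test} (1), and $Hu=(\ell(\rho)-1)u$. The lowest weight vector of our summand is $t_-\otimes X_-\otimes X_-$, and $p(t_-)$ commutes with $X_-$. So, by the same lemma, $D$ commutes with $\Delta$ if and only if $X_-^2u=0$.

If $\ell(\rho)\ge3$, this fails by (L2). If $\ell(\lambda)\ge3$, we apply the same argument to $D^*$. If both levels are at most two, $X_-^2u$ lies in the eigenspace of $H$ for $\ell(\rho)-5\le-3$, which is zero by (L1).
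\end{proof}
On a locally symmetric space, all gradients commute with $\Delta$ by \eqref{eqn:comm}.

\section{Examples}\label{sec:8}
A formula \eqref{eqn:BW} with $F|_\s=0$ has no Weyl part for a trivial reason. These are the formulas coming from $\g^\perp$, from the center of $\mathfrak u(m)$, and from $\mathfrak{sp}(1)$. We call them \textit{elementary}. When we discuss the formulas on $\bS_\rho$ below, we assume that $W$ is not identically zero and count modulo the elementary ones.

\begin{ex}[Einstein manifolds]
For $SO(n)$ with $n\ge5$, the bundles of level at most two are those of differential forms, spinors, trace-free symmetric $2$-tensors and Rarita-Schwinger fields. On an Einstein manifold that is not locally symmetric, the gradients between these bundles commute with $\Delta$, and no others do. By Theorem \ref{thm:weyl}, a non-zero formula between two different bundles has no Weyl part exactly when both bundles are on this list.
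\end{ex}

\begin{ex}[K\"ahler manifolds]
For $U(m)$ and $SU(m)$, there is exactly one formula without the Bochner tensor on the primitive $(p,p')$-forms with $0<p+p'<m$, and on their twists by associated line bundles. There is none on any other irreducible bundle.
\end{ex}

\begin{ex}[Quaternionic K\"ahler manifolds]
Let $\Lambda_0^{a,b}E$ be the $Sp(m)$-module with highest weight $(2_b,1_{a-b})$. On $\Sym^k\mathbb{C}^2\otimes\Lambda_0^{a,b}E$ with $a>b\ge0$, there is exactly one formula without the hyperk\"ahler part. There is none on any other irreducible bundle.

The modules $\Lambda_0^{a,b}E$ with $a\ge b\ge0$ are exactly those of level at most two. The gradients between the corresponding bundles commute with $\Delta$ by \cite[Proposition 4.2]{SW2}. Theorem \ref{thm:comm} shows that, unless $M$ is locally symmetric, no other gradient does.
\end{ex}

\begin{ex}[Exceptional holonomy]
On a non-flat manifold with holonomy in $G_2$ or $Spin(7)$, we obtain all linear relations among the operators $D_\lambda^*D_\lambda$. Besides the identities coming from $\g^\perp$, described in \cite{SW1}, there is one relation on the bundle of rank $7$ for $G_2$. For $Spin(7)$ there is one on each of the bundles of ranks $7$, $8$ and $48$. There are no others.

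The bundles of level at most two have ranks $1,7,14,27$ for $G_2$, and $1,7,8,21,27,35,48$ for $Spin(7)$. They are the irreducible summands of the exterior algebra. A gradient commutes with $\Delta$ exactly when it acts between two of them.
\end{ex}

\section{The four dimensional case}\label{sec:9}
We return to $n=4$ and use the notation $k,l,\alpha,\beta$ of Section \ref{sec:6}. The levels with respect to the two simple ideals are $k$ and $l$. Theorem \ref{thm:weyl} shows that, where $W^+\neq0$, the term $F[W^+]$ vanishes if and only if $\alpha=0$ or $k\le1$. The corresponding statement holds for $W^-$.

If the curvature operator is non-negative, then $q(\cR)\ge0$ for every $\rho$ and every $n$; see \cite{Hi}. In dimension four we can find all formulas with this property. In contrast with Theorem \ref{thm:sign}, they form a cone with interior points.

\begin{prop}\label{prop:op}
Let $n=4$. Then $F[\cR]\ge0$ for all algebraic curvature operators $\cR\ge0$ if and only if
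\[
(\alpha x+\beta y)(x+y)\ge0
\]
for all $x,y$ in \eqref{eqn:xy}.
\end{prop}
\begin{proof}
We use the known fact that such an $\cR$ is a sum of squares of decomposable $2$-vectors. To see it, write $\cR=\sum Z_a\otimes Z_a$. The Bianchi identity says $\sum\la Z_a,*Z_a\ra=0$. If the summands are not all zero, two of them have opposite signs. A rotation of this pair of vectors leaves $\cR$ unchanged and makes one summand zero. Repeating this, we make every $Z_a$ decomposable.

Each $Z_a$ is then conjugate to a multiple of $e_{12}=(\eta_++\eta_-)/2$. The tensor $e_{12}\otimes e_{12}$ is itself a non-negative algebraic curvature operator. The eigenvalues of $F[e_{12}\otimes e_{12}]$ are $\frac14(\alpha x+\beta y)(x+y)$.
\end{proof}

\begin{ex}
Let $k>l$, and suppose that $l=1$, or that $l=2$ and $k$ is even. Then $(\alpha,\beta)=(1,0)$ satisfies the condition of Proposition \ref{prop:op}. For this formula each $b_\lambda$ is $k/2$ or $-(k+2)/2$ \cite[Section 9]{Ho1}, and $F[\id]=k(k+2)/2$. On a closed four-manifold with $\cR\ge\id$, spin if $k+l$ is odd, we therefore have
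\[
\frac{k+2}2\nabla^*\nabla\ge F[\cR]\ge\frac{k(k+2)}2 .
\]
Hence $\nabla^*\nabla\ge k$ on $\bS_\rho$. This is sharp. On the unit sphere, the $Spin(5)$-module with highest weight $\rho$ gives the eigenvalue $\rho^1+\rho^2=k$. The same argument with Gauduchon's formula gives only the smaller bound $(k(k+2)+l(l+2))/(k+l+4)$.
\end{ex}

\end{document}
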